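\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Invariant measures and close returns in the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Einsiedler, Katok and Lindenstrauss that an ergodic measure of positive entropy for the diagonal group on $\SL(k,\RR)/\SL(k,\ZZ)$, $k\ge3$, is algebraic. The low entropy method is replaced by a count of close returns, and Ratner's measure classification is not used.
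\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal actions and number theory}
Let $G=\SL(k,\RR)$ and $\Gamma=\SL(k,\ZZ)$, so that $X=G/\Gamma$ is the space of unimodular lattices in $\RR^k$. Questions about products of linear forms translate into questions about the action on $X$ of the group $A<G$ of positive diagonal matrices. For $k\ge3$, Margulis \cite{Ma} conjectured that every $A$-ergodic probability measure is algebraic. M.~Einsiedler, A.~Katok and E.~Lindenstrauss \cite{EKL} proved this for measures of positive entropy.

\begin{theorem}\label{t:main}
Let $k\ge3$, and let $\mu$ be an $A$-invariant and ergodic probability measure on $X$ with $h_\mu(a)>0$ for some $a\in A$. Then there is a closed connected subgroup $L\supset A$ such that $\mu$ is the $L$-invariant probability measure on a closed $L$-orbit.
\end{theorem}

\begin{corollary}\label{c:main}
The support of such a measure is not compact. If $k$ is prime, then $\mu$ is $G$-invariant.
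\end{corollary}

Their best known application concerns Littlewood's conjecture. Write $\langle w\rangle$ for the distance from $w$ to $\ZZ$.

\begin{theorem}\label{t:Littlewood}
The set $\Xi$ of $(u,v)\in\RR^2$ with $\liminf_{n\to\infty}n\langle nu\rangle\langle nv\rangle>0$ is a countable union of compact sets of box dimension zero. Hence it has Hausdorff dimension zero.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{t:main}. The two consequences are derived for completeness.

\subsection{Measure rigidity}
Following Rudolph's theorem \cite{Ru}, Katok and Spatzier \cite{KS} studied $\mu$ through its conditional measures along the root subgroups $U_{ij}$. When many of these are nontrivial, a commutator argument of Einsiedler and Katok \cite{EK} produces invariance. This is the high entropy case.

The main difficulty is the low entropy case, where no commutator is available. The proofs known to us (\cite{EKL}, the account in \cite{Pisa}, and the generalizations \cite{EL08,EL15}) treat it by the method of Lindenstrauss \cite{Li}. Two nearby points are moved along a unipotent flow until they separate, as in Ratner's work \cite{Ra83}, although this flow does not preserve $\mu$. To keep both points typical one needs a maximal inequality for the conditional measures. One must also match the time of separation with a scale at which these measures are not concentrated near the origin. In \cite{EKL} the two cases are joined by the product structure of conditional measures and a formula of Ledrappier--Young type. The proof ends with Ratner's measure classification \cite{Ra91}, in the form given in \cite{MT96}.

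\subsection{Counting close returns}
We treat the low entropy case by comparing two estimates. Let $a\in A$ expand $U_{12}$, and let $b\in A$ commute with it. Suppose that the conditional measures along $U_{12}$ are neither trivial nor Haar. For suitable $a$ and $b$ we show, on a set of positive measure:
\begin{enumerate}
\item[(i)] For each $m\ge1$, the probability that $b^mx$ lies in the Bowen ball for $a$ of length $n$ around $x$ is $O(2^{-\kappa n})$, uniformly in $m$.
\item[(ii)] Such a return happens for most $x$ with $m\le2^{\theta n}$, where $\theta>0$ is as small as we wish.
\end{enumerate}
The first estimate comes from the fact that a quadratic polynomial has at most two roots, and the second from the pigeonhole principle. Summing (i) over $m$ contradicts (ii). This needs no maximal inequality along leaves and no matching of scales. We also dispense with the entropy formula, the product structure theorem and Ratner's theorem. Beyond textbook results, the proof of Theorem~\ref{t:main} uses only the general properties of conditional measures listed in \S\ref{ss:cond}.

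The closest earlier argument is that of Einsiedler and Lindenstrauss \cite{EL23} for forms of $\SL_2^k$. They too condition on the conditional measure, and combine Bowen balls of subexponentially small measure with quantitative recurrence in the spirit of Boshernitzan \cite{Bos}. Their returns are unipotent, and the contradiction comes from Diophantine properties of the lattice elements. Our returns are diagonal, and the contradiction comes from (i), which to our knowledge is new. It is related in spirit to the estimates near the diagonal for random walks in \cite{BQ,EsL}.

The arguments of \S\S\ref{s:cond}--\ref{s:high} are reduced forms of those in \cite{KS,EK,Li}, and \S\ref{s:exc} is a variant of the eigenvalue argument in \cite[\S5]{EKL}. Lemma~\ref{l:orbit} is an easy, linear case of Ratner's shearing argument for an invariant measure; compare \cite{Ei}. The deduction in \S\ref{s:Littlewood} follows \cite{EKL}.

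\bigskip
\centerline{\bf Part I. Measure rigidity}
\medskip

In this part $k\ge3$, and $\mu$ is an $A$-invariant and ergodic probability measure on $X$. The norm of a matrix is the largest absolute value of its entries, and $B_\delta=\{g\in G:\|g-I\|\le\delta\}$.

A \emph{root} is a pair $\alpha=(i,j)$ of distinct indices. We put $\alpha(a)=a_{ii}/a_{jj}$, $u_\alpha(s)=I+sE_{ij}$ and $U_\alpha=u_\alpha(\RR)$, so that $au_\alpha(s)a^{-1}=u_\alpha(\alpha(a)s)$. The unstable subgroup of $a\in A$ is
\[
G^+(a)=I+\sum_{a_{ii}>a_{jj}}\RR E_{ij}.
\]
Let $A_0<A$ be the countable subgroup whose diagonal entries are integer powers of $2$. Permutation matrices normalize $A$ and $\Gamma$, so we may renumber the indices freely.

\section{Conditional measures and the two cases}\label{s:cond}

\subsection{Conditional measures}\label{ss:cond}
Let $V$ be one of the groups $U_\alpha$ or $G^+(a)$. There is a measurable family of Radon measures $\mu_x^V$ on $V$, defined for a.e.\ $x$ and each having the identity in its support, with the following properties; see \cite[\S6 and Thm.~7.6]{Pisa}, and also \cite[\S\S3--4]{Li} and \cite[\S9]{MT94}. The symbol $\propto$ means equality up to a positive factor.
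\begin{enumerate}
\item If $v\in V$, and $x$ and $vx$ lie in a certain conull set, then $\mu_x^V\propto(\mu_{vx}^V)v$.
\item For each $c\in A$ we have $\mu_{cx}^V\propto c\mu_x^Vc^{-1}$ a.e.
\item Partition a flow box for $V$ into its plaques. For a.e.\ $x$ in the box, the conditional measure of $\mu$ on the plaque $V_xx$ through $x$ is the normalized image of $\mu_x^V|_{V_x}$ under $v\mapsto vx$.
\item If $S\subset X$ is conull, then for a.e.\ $x$ we have $vx\in S$ for $\mu_x^V$-a.e.\ $v$.
\item $\mu$ is $V$-invariant if and only if $\mu_x^V$ is a Haar measure a.e.
\item $h_\mu(a)=0$ if and only if $\mu_x^{G^+(a)}$ is supported on the identity a.e.
\end{enumerate}

We call $V$ \emph{trivial} if $\mu_x^V$ is supported on the identity a.e. By (1) and (4), this holds if and only if some conull set contains no pair $x,vx$ with $v\in V\setminus\{I\}$. A root $\alpha$ is trivial if $U_\alpha$ is. We regard $\mu_x^\alpha=\mu_x^{U_\alpha}$ as a measure on $\RR$, normalized by $\mu_x^\alpha([-1,1])=1$. If $\alpha$ is nontrivial, then $\mu_x^\alpha(\RR\setminus\{0\})>0$ a.e., by (2) and ergodicity.

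\begin{lemma}\label{l:dim}
Let $\alpha$ be nontrivial. For a.e.\ $x$ there are $C,\kappa>0$ such that $\mu_x^\alpha([-r,r])\le Cr^\kappa$ for $0<r\le1$. Moreover, a Borel set meeting each $U_\alpha$-orbit in a countable set is null.
\end{lemma}

\begin{proof}
Choose $c\in A$ with $\alpha(c)=2$, and let $f(x)=-\log\mu_x^\alpha([-\frac12,\frac12])\ge0$. By (2),
\[
f(c^jx)=\log\frac{\mu_x^\alpha([-2^{-j},2^{-j}])}{\mu_x^\alpha([-2^{-j-1},2^{-j-1}])}\qquad(j\in\ZZ).
\]
Consider the $c$-invariant set on which the ergodic averages of $\min(f,1)$ tend to zero. Almost every $x$ in it has $f(c^jx)=0$ for all $j\in\ZZ$, that is, $\mu_x^\alpha(\RR\setminus\{0\})=0$. So this set is null, and $-\log\mu_x^\alpha([-2^{-n},2^{-n}])=\sum_{j=0}^{n-1}f(c^jx)$ grows at least linearly a.e. This is the first assertion. By (3) it implies that the conditional measures on plaques have no atoms, which gives the second.
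\end{proof}

\begin{lemma}\label{l:period}
If $\mu$ is not $U_\alpha$-invariant, some conull set contains no pair $x,u_\alpha(s)x$ with $s\ne0$ and $\mu_x^\alpha=\mu_{u_\alpha(s)x}^\alpha$.
\end{lemma}

\begin{proof}
The translations preserving $\mu_x^\alpha$ up to a factor form a closed subgroup $P_x<\RR$. Let $\ell(x)=\inf(P_x\cap(0,\infty))$, and take $c$ with $\alpha(c)=2$. Since $\ell(cx)=2\ell(x)$, Poincar\'e recurrence gives $\ell(x)\in\{0,\infty\}$ a.e. By ergodicity, either $P_x=\{0\}$ a.e.\ or $P_x=\RR$ a.e. In the first case the lemma follows from (1). In the second, $d\mu_x^\alpha(s)\propto e^{\lambda(x)s}\,ds$ with $\lambda(cx)=\lambda(x)/2$. Recurrence gives $\lambda=0$ a.e., and $\mu$ is $U_\alpha$-invariant by (5).
\end{proof}

Fix an $A_0$-invariant conull Borel set $Y$ on which the following hold without exception, for every root: property (1), property (2) for $c\in A_0$, Lemma~\ref{l:period}, and $\mu_x^\alpha(\RR\setminus\{0\})=0$ if $\alpha$ is trivial. By our normalization,
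\begin{equation}\label{e:inv}
\mu_{cx}^\alpha=\mu_x^\alpha\qquad\text{if }x\in Y,\ c\in A_0,\ \alpha(c)=1.
\end{equation}
Luzin's theorem gives compact sets $K_1\subset K_2\subset\dots\subset Y$ with $\mu(K_m)\to1$, on each of which all the maps $x\mapsto\mu_x^\alpha$ are continuous. Let $X_0$ be the set of $x\in Y$ such that for every $c\in A_0$ there is an $m$ for which $\{n\ge0:c^nx\in K_m\}$ has lower density greater than $\frac12$. By the ergodic theorem $X_0$ is conull.

\begin{lemma}\label{l:Hopf}
Let $x,gx\in X_0$. Suppose that $c\in A_0$ satisfies $\alpha(c)=1$ and $c^ngc^{-n}\to u_\alpha(s)$ as $n\to\infty$. If $s=0$, then $\mu_x^\alpha=\mu_{gx}^\alpha$. If $\alpha$ is trivial, then $s=0$.
\end{lemma}

\begin{proof}
For some $m$, the points $c^nx$ and $c^ngx$ both lie in $K_m$ for infinitely many $n$. Along a subsequence they converge to points $y$ and $u_\alpha(s)y$ of $K_m$. By \eqref{e:inv} and continuity, $\mu_y^\alpha=\mu_x^\alpha$ and $\mu^\alpha_{u_\alpha(s)y}=\mu_{gx}^\alpha$. This gives the first assertion. The second follows from (1) at $y$.
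\end{proof}

\subsection{High and low entropy cases}
Write $i\to j$ if $i=j$ or if $(i,j)$ is nontrivial. The following two theorems together say that every nontrivial root subgroup preserves $\mu$.

\begin{theorem}[High entropy case]\label{t:high}
The relation $\to$ is an equivalence relation. If $i\ne j$ lie in a class with at least three elements, then $\mu$ is $U_{ij}$-invariant. If $h_\mu(a)>0$ for some $a\in A$, then some class has at least two elements.
\end{theorem}

\begin{theorem}[Low entropy case]\label{t:low}
If $\{i,j\}$ is a class with two elements, then $\mu$ is $U_{ij}$-invariant.
\end{theorem}

\section{The high entropy case}\label{s:high}

\begin{lemma}\label{l:comm}
If $i,j,l$ are distinct and $i\to j\to l$, then $\mu$ is $U_{il}$-invariant. In particular, $\to$ is transitive.
\end{lemma}

\begin{proof}
If two roots $\alpha,\beta$ are neither equal nor opposite, some $c\in A_0$ has $\alpha(c)=1$ and $\beta(c)<1$. By Lemma~\ref{l:Hopf}, $x\mapsto\mu_x^\alpha$ is then constant on the intersection of $X_0$ with each $U_\beta$-orbit.

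Write $u=u_{ij}(s)$ and $v=u_{jl}(t)$, and apply (4) twice. For a.e.\ $x$ and $\mu_x^{ij}$-a.e.\ $s$ we get $ux\in X_0$, and $vux\in X_0$ for a.e.\ $t$ with respect to $\mu_{ux}^{jl}=\mu_x^{jl}$. The same holds with the two roots exchanged. By Fubini's theorem there are $s,t\ne0$ for which $x,ux,vx,vux,uvx$ all lie in $X_0$. These five points have the same measure $\mu^{il}$, while $uvx=u_{il}(st)vux$. Now apply Lemma~\ref{l:period}.
\end{proof}

\begin{lemma}\label{l:horo}
If $x,gx\in X_0$ and $g\in G^+(a)$ for some $a\in A$, then $g_{ij}=0$ for every trivial root $(i,j)$.
\end{lemma}

\begin{proof}
Form the directed graph whose edges are the roots $(i,j)$ with $g_{ij}\ne0$. It has no cycles, since $g\in G^+(a)$. We must show that every edge is nontrivial.

Suppose first that the edge $(i,j)$ is the only path from $i$ to $j$. Contracting it creates no cycle. So there are integers $t_1,\dots,t_k$ with $t_i=t_j$, and with $t_l<t_{l'}$ for every other edge $(l,l')$. After multiplying by $k$ and translating, we may assume that their sum is zero. Then $c=\diag(2^{t_1},\dots,2^{t_k})$ satisfies $c^ngc^{-n}\to u_{ij}(g_{ij})$, and $(i,j)$ is nontrivial by Lemma~\ref{l:Hopf}.

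For a general edge $(i,j)$, a longest path from $i$ to $j$ consists of edges of the kind just considered. Transitivity gives $i\to j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
Suppose that $i\to j$, but that $i$ is not in $J=\{l:j\to l\}$. Choose $a\in A$ whose diagonal entries take one value on $J$ and a smaller value off $J$. By transitivity, all roots $(l,l')$ with $l\in J$ and $l'\notin J$ are trivial. So $G^+(a)$ is trivial by Lemma~\ref{l:horo}. By (6) we have $h_\mu(a^{-1})=h_\mu(a)=0$, and hence $G^+(a^{-1})$ is trivial. Its subgroup $U_{ij}$ is then trivial, a contradiction. Thus $\to$ is symmetric.

The second assertion now follows from Lemma~\ref{l:comm}. Finally, if all roots are trivial, then every $a\in A$ has zero entropy by Lemma~\ref{l:horo} and (6).
\end{proof}

\section{The low entropy case}\label{s:low}

\subsection{Close returns}
Let $\{1,2\}$ be a class. Write $u(s)=u_{12}(s)$ and
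\[
a=\diag(2,\tfrac12,1,\dots,1),\qquad b=\diag(\tfrac12,\dots,\tfrac12,2^{k-1}).
\]
Since $k\ge3$, the element $b$ commutes with $u(s)$. Conjugation by $a$ \emph{expands} the entries $g_{12},g_{1j},g_{j2}$ of a matrix $g$ and \emph{contracts} the entries $g_{21},g_{2j},g_{j1}$, where $j\ge3$. It fixes the others. Put
\[
|g|_+=\max_{j\ge3}\bigl(|g_{12}|^{1/2},|g_{1j}|,|g_{j2}|\bigr),\qquad
|g|_-=\max_{j\ge3}\bigl(|g_{21}|^{1/2},|g_{2j}|,|g_{j1}|\bigr),
\]
so that $|aga^{-1}|_\pm=2^{\pm1}|g|_\pm$. Our Bowen balls are the sets
\[
\Omega_n(\delta)=\{g\in B_\delta:|g|_+\le2^{-n}\}.
\]

Fix $\delta_0\in(0,1)$ so small that for $g\in B_{\delta_0}$ each column of $g^{-1}-I$ has $\ell^1$-norm at most $\frac12$. A \emph{return} of $x$ is an identity $b^mx=gx$ with $m\ge1$ and $g\in B_{\delta_0}$. Adapting a term from \cite{EKL}, we call it \emph{exceptional} if $|g|_-=0$. The arithmetic of $\Gamma$ enters this section only through the next statement, which is proved in \S\ref{s:exc}.

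\begin{proposition}\label{p:exc}
Almost every point has no exceptional return.
\end{proposition}

\subsection{Close returns at a given time are rare}

\begin{proposition}\label{p:rare}
There are a set $E$ of positive measure and constants $\delta\in(0,1)$ and $C_1,\kappa>0$ such that for all $m,n\ge1$,
\[
\mu\{x\in E:b^mx\in\Omega_n(\delta)x\}\le C_12^{-\kappa n}.
\]
\end{proposition}

\begin{proof}
Take a relatively compact flow box $Q$ for $U_{12}$, of positive measure, whose plaques have length at most $1$ in the parameter $s$. By Lemma~\ref{l:dim} and (3), there are $C,\kappa>0$ and a set $Q_1\subset Q$ of positive measure with this property: for every $r>0$, an interval of length $r$ in a plaque has conditional measure at most $Cr^\kappa$ if it meets $Q_1$. Choose $\delta\le\delta_0$ such that $g\mapsto gx$ is injective on $B_{4\delta}$ for all $x\in Q$.

\emph{Step 1.} Fix $m$, and for $r>0$ let
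\[
F(r)=\{x\in Q_1:b^mx=gx\text{ for some }g\in B_\delta\text{ with }|g|_+<r|g|_-\}.
\]
We claim that
\begin{equation}\label{e:F}
\mu(F(r))\le2C(2r)^\kappa.
\end{equation}
Fix $x\in F(r)$ with its element $g$. Let $u(s)x$, where $|s|\le1$, be a point of $F(r)$ on the same plaque, with element $g'$. Since $b$ commutes with $u(s)$, both $g'$ and $u(s)gu(-s)\in B_{4\delta}$ carry $u(s)x$ to $b^mu(s)x$. So $g'=u(s)gu(-s)$. It follows that $|g'|_-=|g|_->0$ and
\[
g'_{12}=g_{12}+(g_{22}-g_{11})s-g_{21}s^2,\quad
g'_{1j}=g_{1j}+g_{2j}s,\quad
g'_{j2}=g_{j2}-g_{j1}s.
\]
One of these polynomials in $s$ has degree $d\in\{1,2\}$ and leading coefficient $\pm|g|_-^d$. Since $|g'|_+<r|g|_-$, its absolute value at $s$ is less than $r^d|g|_-^d$. So $s$ is within $r$ of one of its complex roots. Therefore two intervals of length $2r$ cover the part of $F(r)$ on this plaque, and \eqref{e:F} follows.

\emph{Step 2.} By the ergodic theorem, for a.e.\ $x\in Q_1$ the integers $t\ge0$ with $a^{-t}x\in Q_1$ have a positive density. One of them therefore lies in $[\frac23T,T]$ for every large $T$, and $t=0$ is also among them. Hence there are a constant $T_0$ and a set $E\subset Q_1$ of positive measure such that for every $x\in E$ and $T\ge0$ there is an integer $t$ with
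\begin{equation}\label{e:t}
0\le t\le T\le\tfrac32t+T_0,\qquad a^{-t}x\in Q_1.
\end{equation}
By Proposition~\ref{p:exc} we may assume that no point of $E$ has an exceptional return.

Let $x\in E$ and $b^mx=gx$ with $g\in\Omega_n(\delta)$, and put $g_t=a^{-t}ga^t$. Since $|g|_->0$, there is a largest $T$ with $g_0,\dots,g_T\in B_\delta$. Only the contracted entries grow with $t$, so $|g_{T+1}|_->\delta$. With $t$ as in \eqref{e:t},
\[
\frac{|g_t|_+}{|g_t|_-}<\frac{2^{-n-t}}{2^{t-T-1}\delta}\le C'2^{-n-t/2},\qquad C'=2^{T_0+1}/\delta.
\]
Also $b^ma^{-t}x=g_ta^{-t}x$. Thus the set in the proposition is contained in
\[
\bigcup_{t\ge0}a^tF(C'2^{-n-t/2}).
\]
By invariance of $\mu$ and \eqref{e:F}, its measure is at most $2C(2C')^\kappa2^{-\kappa n}\sum_{t\ge0}2^{-\kappa t/2}$. None of the constants depends on $m$.
\end{proof}

\subsection{The pigeonhole principle}

\begin{proposition}\label{p:pigeon}
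Suppose that $\mu$ is not $U_{12}$-invariant, and let $\delta,\theta\in(0,1)$. There are a set $X_1\subset Y$ with $\mu(X_1)>1-\theta$ and a constant $C_2$ such that the following holds for every $n\ge1$. If $x_1,\dots,x_p\in X_1$ have the same measure $\mu^{12}_{x_i}$ and $p>C_22^{\theta n}$, then $x_{i'}\in\Omega_n(\delta)x_i$ for some $i<i'$.
\end{proposition}

\begin{proof}
Cover the compact set $B_1$ by sets $S_1,\dots,S_d\subset G$ with $S_lS_l^{-1}\subset B_{1/4}$. Choose $\varepsilon\in(0,1)$ with $\varepsilon^{-\varepsilon}(1+d\varepsilon)\le2^\theta$. Let $K\subset X_0$ be compact, with $\mu(K)>1-\varepsilon\theta$ and with $x\mapsto\mu_x^{12}$ continuous on $K$. By the maximal ergodic theorem, the set
\[
X_1=\bigl\{x:\#\{0\le t<n:a^tx\notin K\}\le\varepsilon n\text{ for all }n\ge1\bigr\}
\]
has measure greater than $1-\theta$. Taking $n=1$ shows that $X_1\subset K$.

There is an $\eta\in(0,\delta)$ with the following property.
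\begin{enumerate}
\item[$(*)$] Let $x,gx\in K$ and $\mu_x^{12}=\mu_{gx}^{12}$. If $|g|_+\le1$ and the nonexpanded entries of $g-I$ are at most $\eta$ in absolute value, then $|g|_+\le\frac12$.
\end{enumerate}
Otherwise, letting $\eta\to0$, compactness gives $x,gx\in K$ with $\mu_x^{12}=\mu_{gx}^{12}$ and $g\in G^+(a)\setminus\{I\}$. As $\{1,2\}$ is a class, Lemma~\ref{l:horo} shows that $g\in U_{12}$. This contradicts Lemma~\ref{l:period}.

Take a compact subset of $G$ which projects onto $K$, and cover it by finitely many sets $S$ with $SS^{-1}\subset B_\eta$. Let $C_2$ be their number. Write $x_i=f_i\Gamma$ with $f_i$ in this compact set. We construct successively finer partitions $\mathcal P_0,\dots,\mathcal P_n$ of $\{1,\dots,p\}$ such that
\begin{equation}\label{e:cell}
f_{i'}f_i^{-1}\in\Omega_t(\eta)\quad\text{whenever $i,i'$ lie in one cell of }\mathcal P_t.
\end{equation}
The sets $S$ give a partition $\mathcal P_0$ with at most $C_2$ cells.

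Consider a cell of $\mathcal P_t$. For $i,i'$ in it, the element $g=(a^tf_{i'})(a^tf_i)^{-1}$ satisfies the size conditions of $(*)$. In particular $g\in B_1$, so all the $a^tf_i$ of this cell lie in $B_1f$ for a single $f\in G$. Give $i$ the label $0$ if $a^tx_i\in K$. Otherwise give it a label $l\in\{1,\dots,d\}$ with $a^tf_i\in S_lf$. If $i$ and $i'$ have the same label, then $|g|_+\le\frac12$. For the label $0$ this follows from $(*)$, because the points $a^tx_i$ have the same measure $\mu^{12}$ by (2). For the other labels it follows from $g\in B_{1/4}$. Splitting each cell according to the labels therefore gives $\mathcal P_{t+1}$.

A cell of $\mathcal P_n$ is determined by a cell of $\mathcal P_0$ and a word of $n$ labels. By the definition of $X_1$, at most $\varepsilon n$ of these labels are nonzero. The number of such words is
\[
\sum_{l\le\varepsilon n}\binom nl d^l\le\varepsilon^{-\varepsilon n}(1+d\varepsilon)^n\le2^{\theta n}.
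\]
So some cell of $\mathcal P_n$ has two elements, and \eqref{e:cell} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:low}}
Suppose that $\mu$ is not $U_{12}$-invariant. Take $E,\delta,\kappa$ from Proposition~\ref{p:rare}, and then $X_1$ from Proposition~\ref{p:pigeon} with $\theta<\min(\kappa/2,\mu(E))$. Put $N=\lceil2^{2\theta n}\rceil$ and
\[
W=\{x\in E\cap X_1:b^mx\notin\Omega_n(\delta)x\text{ for }1\le m\le N\}.
\]
For $x\in Y$ the points $x,bx,\dots,b^{N-1}x$ have the same measure $\mu^{12}$, by \eqref{e:inv}. By Proposition~\ref{p:pigeon}, at most $C_22^{\theta n}$ terms of this sequence lie in $W$. Integrating over $x$ gives $N\mu(W)\le C_22^{\theta n}$. Together with Proposition~\ref{p:rare} this yields
\[
0<\mu(E\cap X_1)\le C_22^{\theta n}/N+C_1N2^{-\kappa n}.
\]
The right-hand side tends to zero as $n\to\infty$, a contradiction.\qed

\section{Exceptional returns do not occur}\label{s:exc}

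The first lemma makes no assumption on the classes. An element of $G$ which fixes $x=f\Gamma$ lies in $f\Gamma f^{-1}$, so its characteristic polynomial has integer coefficients.

\begin{lemma}\label{l:Pisot}
If $b^mx=gx$ is a return, then $\gamma=g^{-1}b^m$ fixes $x$, and its characteristic polynomial is irreducible over $\QQ$.
\end{lemma}

\begin{proof}
The Gershgorin disc of the $j$th column of $\gamma$ has center $\gamma_{jj}$ and radius $\sum_{i\ne j}|\gamma_{ij}|$. By the choice of $\delta_0$, the first $k-1$ discs lie in $\{|z|\le\frac34\}$ and the last lies in $\{|z|\ge2\}$. By Gershgorin's theorem, $k-1$ eigenvalues, counted with multiplicity, lie in the open unit disc. Suppose that the polynomial were a product of two nonconstant monic integer polynomials. One factor would have all its roots in that disc, although their product is $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exc}]
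Let $\mathcal L$ be the set of real eigenlines of those elements of $\Gamma$ whose characteristic polynomial is irreducible. Such elements have simple eigenvalues, so $\mathcal L$ is countable. It is also $\Gamma$-invariant.

If $x=f\Gamma$ has an exceptional return, then the first basis vector $e_1$ is an eigenvector of $g$, and hence of $\gamma=g^{-1}b^m$. By Lemma~\ref{l:Pisot}, $x$ belongs to the Borel set $\{f\Gamma:\RR f^{-1}e_1\in\mathcal L\}$. Replacing $f$ by $u_{21}(s)f$ replaces the line by $\RR f^{-1}(e_1-se_2)$, and these lines are distinct for distinct $s$. So this set meets each $U_{21}$-orbit in a countable set. Since $(2,1)$ is nontrivial, it is null by Lemma~\ref{l:dim}.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{t:main}}

Assume now that $h_\mu(a)>0$ for some $a\in A$. Let $H=\prod_J\SL(\RR^J)$, where $J$ runs over the classes, and let $L=AH$. The group $L$ is closed and connected. By Theorems~\ref{t:high} and~\ref{t:low}, $H\ne\{I\}$ and $\mu$ is $L$-invariant. It remains to show that one $L$-orbit carries $\mu$.

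Let $J_0$ be the union of the classes with one element, and let $M=L\cdot\SL(\RR^{J_0})$. We show that one $M$-orbit carries $\mu$, and then that $J_0$ is empty.

\begin{lemma}\label{l:orbit}
Some $M$-orbit has full measure.
\end{lemma}

\begin{proof}
Let $K\subset X_0$ be compact. Let $K'$ be the set of $x$ such that, for every nontrivial $\alpha$ and every $R>0$, the set $\{s\in[0,R]:u_\alpha(s)x\in K\}$ has length at least $0.9R$. These flows preserve $\mu$, so by the maximal ergodic theorem we can choose $K$ with $\mu(K')>0.9$. Let $O$ be a compact neighborhood of $I$ in $L$, and let $\lambda$ be the right Haar measure with $\lambda(O)=1$. By Fubini's theorem,
\[
K''=\bigl\{x:\lambda\{h\in O:hx\in K'\}>0.9\bigr\}
\]
has positive measure. We claim that $g\in M$ whenever $x,gx\in K''$ and $g$ is close enough to $I$. Some $M$-orbit then has positive measure, and hence full measure by ergodicity.

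Let $\mathfrak w$ be the span of the $E_{ij}$ with $(i,j)$ trivial. It is an $\Ad(L)$-invariant complement to the Lie algebra of $L$. The $E_{ij}\in\mathfrak w$ with $i,j\in J_0$ span an invariant subspace $\mathfrak w_0$, which consists exactly of the elements of $\mathfrak w$ commuting with $H$.

If the claim fails, there are $x_n,g_nx_n\in K''$ with $g_n=h_n\exp w_n$, where $h_n\to I$ in $L$ and $w_n\to0$ in $\mathfrak w\setminus\mathfrak w_0$. The sets
\[
\{h\in O:hx_n\in K'\}\quad\text{and}\quad\{h\in Oh_n:h\exp(w_n)x_n\in K'\}
\]
both have measure greater than $0.9$, and $\lambda(O\cup Oh_n)\to1$. So for large $n$ they have a common element $h$. Replacing $x_n$ by $hx_n$ and $w_n$ by $\Ad(h)w_n$, we obtain $x_n,\exp(w_n)x_n\in K'$, still with $w_n\to0$ in $\mathfrak w\setminus\mathfrak w_0$.

After passing to a subsequence and renumbering, $(1,2)$ is nontrivial and $v_n=[E_{12},w_n]\ne0$. The matrix $v_n$ is a combination of the $E_{1j}$ and $E_{j2}$ with $j$ outside the class of $1$ and $2$. Since $(w_n)_{21}=0$,
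\[
\Ad(u_{12}(s))w_n=w_n+sv_n.
\]
Put $R_n=1/\|v_n\|$, and choose $s_n\in[R_n/2,R_n]$ such that $u_{12}(s_n)$ carries both $x_n$ and $\exp(w_n)x_n$ into $K$. Along a subsequence we obtain limit points $y,\exp(v)y\in K$, where $v=\lim s_nv_n\ne0$. The element $\exp v\in I+v+\RR E_{12}$ lies in $G^+(\diag(2,\frac12,1,\dots,1))$ and has a nonzero entry at a trivial root. This contradicts Lemma~\ref{l:horo}.
\end{proof}

From now on $x$ ranges over this orbit, and $\Lambda_x$ is its stabilizer in $M$. We give the orbit the topology of $M/\Lambda_x$ and apply Poincar\'e recurrence there. Almost every $x$ has the following two properties.
\begin{enumerate}
\item[(a)] $\Lambda_x$ contains an element with irreducible characteristic polynomial. This follows from recurrence under $b$ and Lemma~\ref{l:Pisot}.
\item[(b)] For each nontrivial $(i,j)$ there are elements $\gamma_n=m_nu_{ij}(s_n)\in\Lambda_x$ with $s_n\to\infty$ and $m_n\to I$ in $M$. In particular $\gamma_n/s_n\to E_{ij}$.
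\end{enumerate}

\begin{lemma}\label{l:single}
The set $J_0$ is empty.
\end{lemma}

\begin{proof}
We have $M=H\times Z$, where $Z$ consists of the elements of $M$ acting by a positive scalar on $\RR^J$ for each class $J$ with $|J|\ge2$. Let $D_x$ be the closure of the projection of $\Lambda_x$ to $Z$, and let $\mathfrak d_x$ be its Lie algebra. Then $D_{mx}=mD_xm^{-1}$ for $m\in M$. We first show that $\mathfrak d_x$ consists of diagonal matrices for a.e.\ $x$.

Fix a point $x_0$ of the orbit, and lift $\mu$ to a right $\Lambda_{x_0}$-invariant Radon measure on $M$. The lift is left $H$-invariant, so it is the product of Haar measure on $H$ and a measure on $Z$. It is therefore right invariant under $H$, and hence under the closure of $H\Lambda_{x_0}$, which contains $D_{x_0}$. Since $mdx_0=(mdm^{-1})mx_0$, Fubini's theorem shows that for a.e.\ $x$ we have $dx\in Y$ for Haar-a.e.\ $d\in D_x$. For such $x$ the group $D_x$ contains no $U_{ij}$. Indeed, a root subgroup of $Z$ has $i,j\in J_0$ and so is trivial, whereas some $d$ would have both $dx$ and $u_{ij}(1)dx$ in $Y$.

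Now take $c\in A$ for which the numbers $\alpha(c)$ are all distinct. On each exterior power of the Lie algebra, $\Ad(c)$ is diagonalizable with positive eigenvalues. Hence $\mathfrak d_{c^nx}=\Ad(c^n)\mathfrak d_x$ converges to an $\Ad(c)$-invariant subspace. By recurrence, this limit is $\mathfrak d_x$ for a.e.\ $x$. So $\mathfrak d_x$ is spanned by diagonal matrices and some of the $E_{ij}$, and we have just excluded the latter.

Choose $x$ with $\mathfrak d_x$ diagonal and satisfying (a) and (b). The $Z$-components of the elements $\gamma_n$ in (b) tend to $I$. For large $n$ they lie in the identity component of $D_x$, and so in $A$. Thus $\gamma_n\in L$. Apply this to a nontrivial root $(i,j)$ and to $(j,i)$. Since $E_{ij}$ and $E_{ji}$ do not commute, $\Lambda_x\cap L$ is not abelian. As $L/H$ is abelian, the normal subgroup $\Lambda_x\cap H$ of $\Lambda_x$ is not $\{I\}$.

The vectors fixed by $\Lambda_x\cap H$ therefore form a proper $\Lambda_x$-invariant subspace of $\RR^k$, which is rational with respect to the lattice $x$. By (a) this subspace is zero. But it contains $\RR^{J_0}$.
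\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the two lemmas, $M=L$ and $\mu$ is an $L$-invariant probability measure on one orbit $Lx$. So the stabilizer of $x$ in $L$ is a lattice in $L$, and such an orbit is closed \cite[Thm.~1.13]{Rag}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
We may assume that $(1,2)$ is nontrivial. Every lattice has a vector with nonzero second coordinate. An element of $U_{12}$ makes its first coordinate vanish, and the powers of $\diag(2^{k-1},\frac12,\dots,\frac12)$ then shrink it to zero. By Mahler's criterion, no $L$-orbit is bounded.

Take $x$ satisfying (a) and (b). By (b) and Lemma~\ref{l:single}, the real span of $\Lambda_x$ is the algebra $\bigoplus_J\operatorname{End}(\RR^J)$. By (a), the rational span of $\Lambda_x$ acts faithfully and irreducibly on the rational span of the lattice $x$. It is thus a simple $\QQ$-algebra, and its complexification is a sum of matrix algebras of equal size. So all classes have the same size, which is at least two. If $k$ is prime, this forces $L=G$.
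\end{proof}

\bigskip
\centerline{\bf Part II. The application to Littlewood's conjecture}

\section{Box dimension of the set of exceptions}\label{s:Littlewood}

We use one more standard fact. Let $T$ be a continuous self-map of a compact metric space. Suppose that for some $\varepsilon>0$ all the sets $\{y:d(T^nx,T^ny)\le\varepsilon\text{ for all }n\ge0\}$ have zero topological entropy. Then $\nu\mapsto h_\nu(T)$ is upper semicontinuous on the invariant probability measures \cite{Bow,Mi}.

This applies to $a\in A$ acting on a compact set $K\subset X$ with $aK\subset K$. Indeed, for small $\varepsilon$ such a point $y$ equals $gx$, with $a^nga^{-n}$ close to $I$ for all $n\ge0$. So the entries of $g$ expanded by $a$ vanish, and the maps $a^n$ are equicontinuous on the set of these $y$.

\begin{proof}[Proof of Theorem~\ref{t:Littlewood}]
The set $\Xi$ is the union of the integer translates of the compact sets
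\[
\Xi_\rho=\{(u,v)\in[0,1]^2:n\langle nu\rangle\langle nv\rangle\ge\rho\text{ for all }n\ge1\},\qquad\rho=\tfrac12,\tfrac13,\dots
\]
Let $k=3$, $\tau(u,v)=I+uE_{21}+vE_{31}$ and $a_{r,s}=\diag(e^{-r-s},e^r,e^s)$. The lattice $a_{r,s}\tau(u,v)\ZZ^3$ consists of the vectors
\[
\bigl(e^{-r-s}n,\ e^r(nu+m_1),\ e^s(nv+m_2)\bigr),\qquad n,m_1,m_2\in\ZZ.
\]
Let $(u,v)\in\Xi_\rho$ and $r,s\ge0$. If $n\ne0$, the product of the coordinates is at least $\rho$ in absolute value. If $n=0$, a nonzero vector has length at least $1$. By Mahler's criterion the closure $K$ of this family of lattices is compact. Also $a_{r,s}K\subset K$ for $r,s\ge0$.

Suppose that $\Xi_\rho$ has positive upper box dimension. Fix $\varepsilon>0$, small compared with the injectivity radius on $K$. The intersection of $\Xi_\rho$ with some square of side $\varepsilon$ also has positive upper box dimension. The element $a=\diag(\frac14,2,2)$ satisfies $a\tau(w)a^{-1}=\tau(8w)$. If two points of the square differ by $w$ with $\|w\|\ge8^{-n}\varepsilon$, then $\varepsilon\le\|8^tw\|\le8\varepsilon$ for some integer $t\in[0,n]$. So the corresponding lattices are separated by a fixed distance at time $t$. Hence $a|_K$ has positive topological entropy. By the variational principle, $K$ carries an $a$-invariant probability measure $\nu$ with $h_\nu(a)>0$.

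The measures $R^{-2}\int_0^R\int_0^R(a_{r,s})_*\nu\,dr\,ds$ are $a$-invariant and carried by $K$. They have entropy $h_\nu(a)$, because entropy is affine and upper semicontinuous. Any limit of them as $R\to\infty$ is $A$-invariant and has entropy at least $h_\nu(a)$. One of its $A$-ergodic components has positive entropy and is carried by $K$. This contradicts Corollary~\ref{c:main}.
\end{proof}

\end{document}
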